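\documentclass[a4paper]{jpconf}
\usepackage{amsmath}

\newcommand{\vldm}{\Delta m_{41}^2}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Neutrino oscillation tests with a single near detector at the neutrino factory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider short-baseline disappearance at a neutrino factory when the flux, the cross sections, the efficiencies and the energy migrations are all unknown. The usual remedy is to compare two detectors at different distances. We show that one thin detector is enough, because the decay straight is a line source.
First, we derive a sum rule for the radial distribution of the events, which is exact in the absence of oscillations. We classify all radial event weights that cancel the unknowns and find the smallest detector that admits one.
Second, we show that one quadrupole keeps the cancellation exact for a beam of finite emittance. We also bound the residual caused by imperfect optics and by the regularization of the weight on the axis.
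Third, we prove that a sterile neutrino violates the sum rule for any non-zero detector response, except possibly at isolated masses. With $10^{10}$ events and no spectral information, the statistical reach is $\sin^22\vartheta\simeq(6\mbox{--}7)\times10^{-4}$ near $\vldm=60\,\mathrm{eV}^2$.
\end{abstract}

\section{Introduction}
Oscillations among three active neutrinos are well established, while the existence of sterile states is still open. MicroBooNE~\cite{microboone} and KATRIN~\cite{katrin} have excluded most of the parameter space suggested by the short-baseline anomalies. Smaller mixings and larger mass splittings remain to be tested. Disappearance channels probe them directly, but a small deficit is easily imitated by an error in the cross section or in the detector response.

A neutrino factory provides intense $\nu_e$ and $\nu_\mu$ beams from muon decays in the straight section of a storage ring~\cite{Bogacz}. Reference~\cite{Tang} summarizes how near detectors (NDs) cancel systematic errors there~\cite{TW}, and how they are combined with far detectors (FDs) to search for a sterile neutrino of arbitrary mass~\cite{MTW}. For large splittings, Giunti, Laveder and Winter~\cite{GLW} use detectors at 50~m and 2~km and quote a sensitivity $\sin^22\vartheta\gtrsim2\times10^{-3}$. They find that larger detectors do not improve it, because it is limited by systematics. In this approach the extension of the source is a drawback. It averages the oscillations, and together with the finite detector radius it can almost remove the sensitivity at large $\vldm$~\cite{Winter}. A recent proposal for SHiP also relies on two baselines~\cite{SHiP}.

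Single-detector methods exist as well. A long detector can resolve the baseline inside its own volume~\cite{AHL}. The PRISM technique compares off-axis angles~\cite{nuPRISM}, also within one detector~\cite{SBND}, and it recovers much of the sensitivity lost to a 5\% shape error at DUNE~\cite{DUNEPRISM}. It requires a prediction of how the flux changes with the angle. The geometry of a decay straight has been used to subtract beta-beam fluxes between two off-axis detectors~\cite{Lazauskas}.

Here we give an exact null test that needs neither a second baseline nor a model of the flux or of the response. To our knowledge it is new. The mathematical ingredient is elementary: a moving average annihilates a periodic function of zero mean whose period equals the window. A decay straight performs such an average in the logarithm of the radius.

\section{Cancellation of systematics with one near detector}
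\label{sec:sum}
In the near--far relation of reference~\cite{Tang}, both detectors see a point source with the same spectrum, so that flux, cross section and efficiency divide out. We keep the geometry instead. Let the straight point at a thin detector and cover the distances $a\le L\le b$ from it. We define
\begin{equation}
S=b-a,\qquad q=b/a,\qquad \omega=2\pi/\ln q,\qquad s_k=-1+ik\omega ,
\end{equation}
and write $\av{\cdot}$ for the average over $L\in[a,b]$. A neutrino produced at $L$ and detected at a distance $r$ from the axis has the apparent angle $\theta=r/L$.

Fix any event selection, for instance one bin of reconstructed energy. Let $d\mu_L(\theta,E)$ be the expected number of selected events with true energy $E$ in an unbounded detector plane, if all muons decayed at $L$ and there were no oscillations. This measure contains the flux, the cross sections, the efficiencies, the migrations and the beam-induced backgrounds. It has finite total mass and a bounded density in solid angle. We make three assumptions.
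\begin{itemize}
\item[(A)] The decays are uniform along the straight and the arcs are neglected, as in~\cite{TW,GLW,Winter}.
\item[(B)] The detector response does not depend on the transverse position.
\item[(C)] $\mu_L=\mu$ does not depend on $L$.
\end{itemize}
Assumption (C) holds for a beam of negligible transverse size with any energy spread, polarization and divergence that are constant along the straight. It is relaxed in section~\ref{sec:beam}. A thick detector can be treated slice by slice.

If each event receives a weight $w(r)$, the sum of the weights has the expectation
\begin{equation}
X[w]=\av{\int d\mu_L(\theta,E)\,w(L\theta)\,P(L,E)} ,
\label{eq:X}
\end{equation}
and, for Poisson statistics, the variance $X[|w|^2]$. Here $P$ is the survival probability, with a sum over flavors understood for a mixed sample. Standard oscillations are negligible at these distances.

\medskip\noindent{\bf Result 1 (sum rule).} {\it Let $n(r)=dN/dr$ be the expected radial distribution of the events. If $P=1$, then for every $\mu$
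\begin{equation}
\sum_{j=-\infty}^{\infty}n(q^jr)\quad\mbox{is independent of } r ,
\label{eq:sumrule}
\end{equation}
and $X_k\equiv X[r^{s_k}]=0$ for every integer $k\neq0$.}\medskip

To see this, change variables from $L$ to $r=L\theta$:
\begin{equation}
n(r)=\frac1S\int\frac{d\mu}{\theta}\,P(r/\theta,E)\;\mathbf 1[a\le r/\theta<b].
\end{equation}
For each $\theta>0$ exactly one of the numbers $q^jr/\theta$ lies in $[a,b)$. Calling it $\tilde L(r/\theta)$, we obtain
\begin{equation}
\sum_j n(q^jr)=\frac1S\int\frac{d\mu}{\theta}\,P\big(\tilde L(r/\theta),E\big).
\end{equation}
The radius enters only through $P$, which proves equation~(\ref{eq:sumrule}). In the same way,
\begin{equation}
X_k=\int d\mu\;\theta^{s_k}\av{L^{s_k}P(L,E)},\qquad
\av{L^{s_k}}=\frac{b^{ik\omega}-a^{ik\omega}}{ik\omega S}=0 .
\label{eq:Xk}
\end{equation}
The unknown response thus multiplies a geometrical factor that vanishes. A common scale error in $r$ is harmless too. For a known non-uniform decay density $\rho(L)$, the argument holds with $s_k$ replaced by a zero of $\int\rho(L)L^s\,dL$. This covers the attenuation of the beam, which is $0.4\%$ over 600~m at 25~GeV.

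We next ask whether knowledge of the flux allows other weights. Put $y=E/E_\mu$, $\gamma=E_\mu/m_\mu$, $\xi=\gamma\theta$ and $v=\xi^2$. For a pencil beam of unpolarized muons with $\gamma\gg1$, the spectrum per decay is~\cite{TW}
\begin{equation}
\frac{d^2N_\nu}{dy\,dv}=y^2(1+v)\,p\big(y(1+v)\big),\qquad p(x)=(p_0-p_1x)\,\mathbf 1[x<1],
\label{eq:flux}
\end{equation}
with $(p_0,p_1)=(6,4)$ for $\nu_\mu$ and $(12,12)$ for $\nu_e$. Let $R(y)$ be the probability that a neutrino gives a selected event. If $R$ vanishes below a threshold $y_0>0$, all events have $\theta<\theta_0=\gamma^{-1}\sqrt{1/y_0-1}$.

We shall use twice the following inversion property. If $W$ is integrable near $v=0$ and continuous for $v>0$, then
\begin{equation}
\int_0^{1/y-1}\!(1+v)\,p\big(y(1+v)\big)W(v)\,dv=0\ \ \mbox{for all } y\in(y_0,1)
\quad\Longrightarrow\quad W=0\ \mbox{ for } v<1/y_0-1 .
\label{eq:inv}
\end{equation}
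Indeed, set $U=1/y$ and $I(U)=\int_0^{U-1}(1+v)W\,dv$. Multiplying the hypothesis by $U$ and differentiating gives $p_0I+(p_0-p_1)UI'=0$. For $\nu_e$ this says $I=0$. For $\nu_\mu$ it says $I\propto U^{-3}$, and $I(1)=0$ again forces $I=0$.

\medskip\noindent{\bf Result 2 (all null weights).} {\it Take the flux~(\ref{eq:flux}), $P=1$, and a weight with $\int_0^{b\theta_0}|w|\,r\,dr<\infty$. Then $X[w]=0$ for all responses with threshold $y_0$ if and only if, for $r<b\theta_0$, the function $r\,w(r)$ is periodic in $\ln r$ with period $\ln q$ and has zero mean. A detector centered on the axis admits a non-zero weight of this kind if and only if its radius exceeds $a\theta_0$.}\medskip

By equation~(\ref{eq:inv}), $X[w]$ vanishes for all $R$ exactly when
\begin{equation}
\av{w(L\theta)}=\frac1{S\theta}\int_{a\theta}^{b\theta}w(r)\,dr=0\qquad(0<\theta<\theta_0).
\end{equation}
Differentiating the integral gives $b\,w(b\theta)=a\,w(a\theta)$ almost everywhere, which is the periodicity. The integral itself is $\ln q$ times the mean over one period. This proves the first claim in both directions.

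If the radius is at most $a\theta_0$, then $w$ vanishes on the full period $(a\theta_0,b\theta_0)$, and hence everywhere. Otherwise we choose a function of zero mean on the part of this period that lies in the detector and continue it periodically inwards. The detector therefore only has to be wider than the beam from the \emph{near} end of the straight.

For a point source, equation~(\ref{eq:inv}) gives $w=0$. The length of the straight is what makes the test possible.

The same structure gives an exact near--far relation for two line-source geometries. Let two detectors with equal response see the straight over different ranges of $L$, with averages $\av{\cdot}_1$ and $\av{\cdot}_2$. For any bounded function $f$, choose
\begin{equation}
w_1(r)=\av{f(rL)}_2,\qquad w_2(r)=\av{f(rL)}_1 .
\end{equation}
Under (A)--(C) and for $P=1$, both weighted rates equal $\int d\mu\,\av{\av{f(\theta L_1L_2)}_1}_2$. If $f$ is supported close enough to zero, the weights fit into detectors of any given radii.

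\section{The sum rule for a realistic muon beam}
\label{sec:beam}
A muon at transverse position $\vec x$ with slope $\vec x\,'$ points at $\vec r_\mu=\vec x+L\vec x\,'$ in the detector plane. We take a monochromatic beam and work in the paraxial approximation. The apparent neutrino angle is then $\vec r_\mu/L$ plus the decay angle, which is independent of $\vec r_\mu$. A constant divergence respects (C), but the term $\vec x/L$ does not.

A weaker condition is sufficient. Put $\ell=\sqrt{ab}$ and suppose that
\begin{equation}
\mu_{\sqrt q\,L}=\mu_L\qquad(a\le L<\ell).
\label{eq:half}
\end{equation}
For $P=1$, the substitution $L\to\sqrt q\,L$ shows that the contribution of $[\ell,b]$ to $X_k$ is $q^{ik\omega/2}=(-1)^k$ times that of $[a,\ell]$. Hence $X_k=0$ for all odd $k$.

\medskip\noindent{\bf Result 3 (finite emittance).} {\it Condition~(\ref{eq:half}) can be met with one thin quadrupole at $L=\ell$ in an otherwise field-free straight. This holds for any emittance and any matched beam, meaning one whose phase-space density depends only on the two Courant--Snyder invariants.}\medskip

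We use the standard Twiss parameters $\alpha,\beta$~\cite{CS}. In each plane, a muon with action $\mathcal J$ has $r_\mu=\sqrt{2\mathcal J\beta_D}\cos\phi$, where $\phi$ is uniformly distributed and
\begin{equation}
\beta_D=\beta-2\alpha L+\frac{(1+\alpha^2)L^2}{\beta}=\frac{L^2}{\beta}\left[1+\Big(\frac\beta L-\alpha\Big)^2\right].
\end{equation}
This quantity is constant in a drift. A thin lens of focal length $F$ leaves $\beta$ unchanged and sends $\alpha$ to $\alpha+\beta/F$. At the quadrupole we choose equal $\beta$ in the two planes, together with
\begin{equation}
\alpha^{\rm in}_{x,y}=\frac\beta\ell\mp\sqrt{q-1},\qquad F_{x,y}=\pm\frac{\beta}{\sqrt{q-1}} .
\end{equation}
In both planes $\beta_D$ is then $q\ell^2/\beta$ upstream and $\ell^2/\beta$ downstream. The upstream distribution of $\vec r_\mu$ is the downstream one magnified by $\sqrt q$. Thus $\vec r_\mu/L$ has the same distribution at $L$ and at $\sqrt q\,L$, as required.

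A second issue arises on the axis. The event density per area is positive there, so each period contributes about equally to $X[|w|^2]$. Every non-zero weight in Result~2 therefore has a logarithmically divergent variance. From now on we put $s=s_1$ and replace $r^s$ by its mean inside a small disc:
\begin{equation}
w_0(r)=r^s\quad(r>r_0),\qquad w_0(r)=\frac{2r_0^{\,s}}{s+2}\quad(r<r_0).
\end{equation}
We can bound the effect of this step together with that of imperfect optics. Let $\vec r_\mu$, with the vertex resolution added, be a centered round Gaussian of variance $\sigma_D^2(L)$ per axis. Define $t(L)=\gamma^2\sigma_D^2/L^2$.

\medskip\noindent{\bf Result 4 (residual).} {\it Consider $N_\mu$ decays with the spectrum~(\ref{eq:flux}), any response $0\le R\le R_{\max}$, and $P=1$. For every $t_0(L)\ge0$ with $t_0(\sqrt q\,L)=t_0(L)$,}
\begin{equation}
|X[w_0]|\le\gamma N_\mu R_{\max}\left[\frac{27\pi}{32}\,|s|\av{\frac{|t-t_0|}{L}}+\frac{21}{4|s|}\,(\gamma r_0)^3\av{L^{-4}}\right].
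\label{eq:bound}
\end{equation}
The residual of the regularization falls as $r_0^3$, while the variance grows only as $\ln(1/r_0)$.

For the proof, put $u=1+\xi^2$. For a pencil beam the density of events per decay in the $\vec\xi$ plane is $H=(u/\pi)\int_0^{1/u}R(y)\,y^2p(uy)\,dy$. Almost everywhere,
\begin{equation}
\pi u^3\frac{dH}{du}=\int_0^1R(x/u)\,x^2\,(p_0-2p_1x)\,dx-(p_0-p_1)\,R(1/u).
\end{equation}
In units of $R_{\max}$, the right-hand side lies in $[-2-\frac{27}{128},\frac{27}{128}]$ for $\nu_\mu$ and in $[-\frac{17}{8},\frac18]$ for $\nu_e$. Its modulus is thus below $9/4$. With primes denoting $\xi$ derivatives,
\begin{equation}
|H'|\le-\bar H'\le\frac{9R_{\max}}{2\pi}\,\xi,\qquad \bar H=\frac{9R_{\max}}{8\pi(1+\xi^2)^2}.
\label{eq:lip}
\end{equation}

Let $H_t$ be the convolution of $H$ with a Gaussian of variance $t$ per axis. Then
\begin{equation}
H_t'(\xi)=\int_0^\infty\frac{\eta\,d\eta}{t}\,e^{-(\xi^2+\eta^2)/2t}\,I_1(\xi\eta/t)\,H'(\eta),
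\end{equation}
where $I_1$ is the modified Bessel function. The kernel is positive. It maps $\eta$ to $\xi$, because convolution changes $\xi^2$ only by a constant. Both inequalities in~(\ref{eq:lip}) therefore hold for $H_t$ and $\bar H_t$.

Define $m(t)=\int\xi^sH_t\,d^2\xi$ and $\bar m(t)=\int\xi^{-1}\bar H_t\,d^2\xi$. The heat equation and one integration by parts give
\begin{equation}
\frac{dm}{dt}=-\frac s2\int\xi^{s-1}H_t'\,d^2\xi,\qquad\mbox{so that}\qquad
\left|\frac{dm}{dt}\right|\le|s|\left|\frac{d\bar m}{dt}\right| .
\label{eq:heat}
\end{equation}
The function $\bar H$ is a positive mixture of Gaussians, each of which contributes to $\bar m$ a term proportional to $(t+\mathrm{const})^{-1/2}$. Hence $|d\bar m/dt|$ is largest at $t=0$, where it equals
\begin{equation}
\frac92R_{\max}\int_0^\infty\frac{d\xi}{(1+\xi^2)^3}=\frac{27\pi}{32}R_{\max}.
\end{equation}
Now $X[r^s]=N_\mu\gamma^{-s}\av{L^sm(t)}$, while $\av{L^sm(t_0)}=0$ by the argument following equation~(\ref{eq:half}). Subtracting the two gives the first term of~(\ref{eq:bound}).

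For the second term, the event density per area is $\mathcal F(r)=N_\mu\av{(\gamma/L)^2H_t(\gamma r/L)}$. It obeys
\begin{equation}
|d\mathcal F/dr|\le\Lambda r,\qquad \Lambda=\frac{9}{2\pi}N_\mu R_{\max}\gamma^4\av{L^{-4}}.
\end{equation}
The primitive $Q(r)=\int_0^r(w_0-r'^{\,s})\,r'dr'=(r^2r_0^{\,s}-r^{s+2})/(s+2)$ vanishes at $0$ and at $r_0$, and $|s+2|=|s|$. Integrating by parts,
\begin{equation}
|X[w_0-r^s]|\le\frac{2\pi\Lambda}{|s|}\int_0^{r_0}\Big(\frac{r^2}{r_0}+r\Big)r\,dr=\frac{7\pi\Lambda r_0^3}{6|s|},
\end{equation}
which is the second term of~(\ref{eq:bound}).

\section{Use the radial distribution to search for sterile neutrinos}
\label{sec:sterile}
With one sterile state, $P=1-A\sin^2(\vldm L/4E)$, where $A=\sin^22\vartheta$ is the effective mixing of the channel. For a pencil beam $L/E=r/p_T$, where $p_T=E\theta\le m_\mu/2$ is the transverse momentum of the neutrino. The oscillation therefore develops across the face of the detector, and it can be seen without measuring $E$.

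Consider a sample of one flavor and a constant $t\ge0$. Equation~(\ref{eq:Xk}) becomes
\begin{equation}
X_k=N_\mu\gamma^{-s_k}\int dy\,R(y)M_k(y)\av{L^{s_k}P},\qquad
M_k=y^2\int_0^{1/y-1}(1+v)\,p\big(y(1+v)\big)K_k(v)\,dv ,
\label{eq:signal}
\end{equation}
where $K_k$ is $\xi^{s_k}$ convolved with the Gaussian of variance $t$. The function $K_k$ is analytic for $v>0$. It is not identically zero, since for $t>0$ it equals $(2t)^{s_k/2}\Gamma(1+s_k/2)$ on the axis. Thus $M_k$ is analytic on $(0,1)$, and by equation~(\ref{eq:inv}) it has only isolated zeros there.

\medskip\noindent{\bf Result 5 (sensitivity).} {\it (i) Let $R$ be any non-zero response with a threshold $y_0>0$, and let $A>0$ and $k\ne0$. Then $X_k\neq0$ for all $\vldm$ outside a discrete set.

(ii) Suppose that the responses $R_i$ of a family of samples resolve the energy, in the sense that no non-zero bounded function on $[y_0,1]$ is orthogonal to all of them. Then the $X_k$ with $k\neq0$ vanish in all samples if and only if $P(L,E)$ is independent of $L\in[a,b]$ for almost every $E$ above threshold. This holds for any continuous $P$, and so for any number of sterile states.}\medskip

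For (i), we expand the cosine in $P$:
\begin{equation}
\av{L^{s_k}P}=\frac{A\,a^{ik\omega}}{2S}\sum_{n\ge1}\frac{(-1)^n}{(2n)!}\left(\frac{\vldm}{2E_\mu y}\right)^{2n}\frac{b^{2n}-a^{2n}}{2n+ik\omega}.
\end{equation}
Since $y\ge y_0$, $X_k$ is an entire function of $\vldm$. If it vanished identically, $RM_k\,y^{-2}$ would be orthogonal on $[y_0,1]$ to all polynomials in $y^{-2}$. The Weierstrass theorem would give $RM_k=0$ and hence $R=0$, a contradiction.

For (ii), the vanishing of all $X_k$ is equivalent to $\av{L^{s_k}P}=0$ for almost every $y$ and all $k\ne0$. These are the non-constant Fourier coefficients of $P$ as a function of $\ln L$ on $[\ln a,\ln b]$, which proves the claim.

To estimate the size of the signal, we take a pencil beam, $R=R_{\max}\,y$, and a single sample of $N$ events. This response is used only for the forecast, and the null test does not depend on it. In terms of $x=y(1+v)$, the events are distributed as $x^3p(x)\,dx\,(1+v)^{-3}dv$. Integration gives $N=0.35\,N_\mu R_{\max}$ for $\nu_\mu$ and $0.30\,N_\mu R_{\max}$ for $\nu_e$. With $\kappa=(1+i\omega)/2$, the event average of $\xi^sy^z$ is a beta integral,
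\begin{equation}
Y(z)=40\,c(z)\,(3+z)\,\frac{\Gamma(\kappa)\Gamma(3-\kappa+z)}{\Gamma(6+z)},\qquad
c=1\ \ (\nu_e),\quad c=1+\frac z7\ \ (\nu_\mu).
\end{equation}
Put $\lambda=\vldm b/2E_\mu$. Equation~(\ref{eq:Xk}) then reads
\begin{equation}
|X_1|=\frac{N\gamma A}{2S}\,D,\qquad D=|J(\lambda)-J(\lambda/q)|,
\end{equation}
where $J(\lambda)$ is the event average of $\xi^s\int_0^1\tau^{i\omega-1}[\cos(\lambda\tau/y)-1]\,d\tau$. The Mellin representation of $\cos x-1$ gives
\begin{equation}
J(\lambda)=\frac1{2\pi i}\int_{\mathrm{Re}\,z=-3/2}\Gamma(z)\cos\frac{\pi z}{2}\,\frac{\lambda^{-z}\,Y(z)}{i\omega-z}\,dz .
\end{equation}
We close the contour to the left, around the poles at $-2$, $-4$ and $z_n=\kappa-3-n$. With $g=\pi/\cosh(\pi\omega/2)$,
\begin{align}
J(\lambda)={}&-\frac{10\,g\,c(-2)\,\lambda^2}{3(2+i\omega)}-\frac{5\,g\,c(-4)\,\lambda^4}{3\kappa(1+\kappa)(4+i\omega)}\nonumber\\
&+40\,\Gamma(\kappa)\sum_{n\ge0}\frac{(-1)^n}{n!}\,
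\frac{c(z_n)\cos(\pi z_n/2)\,\lambda^{-z_n}}{z_n(z_n+1)(z_n+2)(z_n+4)(z_n+5)(i\omega-z_n)} .
\label{eq:series}
\end{align}

The variance follows from the angular distribution $2(1+v)^{-3}dv$. To leading order in $\gamma r_0/a$,
\begin{equation}
X[|w_0|^2]=\frac{N\gamma^2}{ab}\,V,\qquad V=4\ln\frac{a}{\gamma r_0}+1-\frac{4a\ln q}{S}+\frac{8}{1+\omega^2}.
\end{equation}
In an experiment it is estimated from the data as $\sum|w_0|^2$. We assign half of it to each of the real and imaginary parts of $\sum w_0$, which is accurate to about 4\% below. We also neglect the small change of the signal caused by the regularization. The expected significance is then
\begin{equation}
\chi^2\simeq\frac{ab}{2S^2V}\,N A^2D^2 .
\label{eq:chi}
\end{equation}

We adopt the geometry of reference~\cite{TW}: $E_\mu=25$~GeV, $a=80$~m and $b=680$~m. This gives $q=8.5$ and $\omega=2.936$. We choose $r_0=0.02\,a/\gamma\simeq7$~mm, so that $V=16.3$. Table~\ref{tab:reach} lists the resulting reach. The entries come from summing equation~(\ref{eq:series}), and no simulation is involved. As a check value, $J(4)\simeq-0.10-0.48i$ for $\nu_\mu$.

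\begin{table}[t]
\caption{\label{tab:reach}The statistical reach in $\sin^22\vartheta$ at $\chi^2=4.61$ (90\% C.L., 2 d.o.f.) for $N=10^{10}$ events in one detector, without spectral information. It scales as $N^{-1/2}$.}
\centering
\begin{tabular}{cccccc}
\br
$\lambda$ & $\vldm$ [eV$^2$] & $D$ ($\nu_\mu$) & reach ($\nu_\mu$) & $D$ ($\nu_e$) & reach ($\nu_e$)\\
\mr
1 & 15 & 0.14 & $2.2\times10^{-3}$ & 0.18 & $1.8\times10^{-3}$\\
2 & 29 & 0.37 & $8.6\times10^{-4}$ & 0.39 & $8.1\times10^{-4}$\\
4 & 58 & 0.51 & $6.1\times10^{-4}$ & 0.46 & $6.9\times10^{-4}$\\
8.5 & 123 & 0.34 & $9.4\times10^{-4}$ & 0.29 & $1.1\times10^{-3}$\\
\br
\end{tabular}
\end{table}

Reference~\cite{TW} finds $1.4\times10^{10}$ $\nu_\mu$ events in ten years for a 25~t detector of radius 2~m, and $1.7\times10^{10}$ for a 450~t detector of radius 8.5~m. The larger one contains all events with $y\gtrsim0.1$. The corresponding threshold removes about 3\% of the events and is neglected in the table.

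The outer region is needed for the cancellation, but it carries little statistical weight. About 18\% of the events have $r>2$~m, and they contribute less than $0.18/(2\,\mathrm{m})^2$ per event to the variance, or $0.3\%$ of the total. For a round beam it is enough to instrument $1/60$ of the azimuth there and to multiply those weights by 60. The mean is unchanged, the reach worsens by less than 8\%, and the fiducial mass is 32~t. This equals the mass of the two-detector setup of reference~\cite{GLW}.

Between 30 and 120~eV$^2$ the $\nu_e$ entries are about two to three times below the sensitivity quoted in~\cite{GLW}, and they use no prior on the cross section. The comparison is only indicative. That study covers a wider mass range and includes errors in the relative normalization and calibration, whereas our numbers are statistical. At 58~eV$^2$ the remaining effects can imitate the following values of $A$.
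\begin{itemize}
\item The regularization contributes less than $7\times10^{-5}$, by equation~(\ref{eq:bound}).
\item An uncompensated beam size or vertex resolution $\sigma$, with $t-t_0=\gamma^2\sigma^2/L^2$, contributes at most $60(\gamma\sigma/a)^2$ by the same bound. For the response used here, equation~(\ref{eq:heat}) gives $dm/dt=s\,\Gamma(1+s/2)\Gamma(3-s/2)$ per event at $t=0$. The leading term is then about $2(\gamma\sigma/a)^2$, or $2\times10^{-4}$ for $\sigma=3$~mm. An uncooled beam with a size of several centimeters needs the optics of Result~3, with the spot variance controlled at the per-mille level.
\item A relative non-uniformity $\epsilon$ of the efficiency changes $X_1$ by at most about $\epsilon X[1/r]=\epsilon N\gamma(3\pi/4)\ln q/S$. This imitates $A\simeq22\,\epsilon$ in the worst case, and it is the most demanding requirement on the detector.
\end{itemize}
Decays in the arcs must in addition be subtracted for a given lattice, which we have not attempted.

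\section{Conclusions}
The decay straight of a neutrino factory encodes the baseline in the radial distribution of the events. We have found a sum rule that cancels the flux, the cross sections, the efficiencies and the energy migrations exactly in one thin detector. We have shown that its log-periodic weights are the only radial weights with this property, and we have determined the smallest detector that supports them. The cancellation survives a finite emittance if one quadrupole is suitably placed, and the residual from imperfect optics is bounded for any bounded response.

A sterile neutrino violates the sum rule for all but isolated masses, although the signal fades when the oscillation length is much longer or much shorter than the straight. In the benchmark geometry the statistical reach is below $10^{-3}$ around 30--60~eV$^2$. Whether a real detector can be made uniform enough to attain it requires a dedicated study.

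\end{document}
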